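# A short proof of the minimax rate for community detection in stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Zhang–Zhou theorem on the minimax misclassification rate in stochastic block models. The upper bound comes from one exponential moment. The lower bound comes from testing whether two given vertices lie in the same block. The proof covers inhomogeneous models, sparse and dense graphs, and a growing number of blocks. It also removes the restriction $\beta<\sqrt{5/3}$ on the imbalance and gives an explicit error term. The exponent in the original statement turns out to be wrong for three unequal blocks, and for exactly equal blocks above the exact recovery threshold. We determine the correct exponent in both cases.

## 1. Introduction

### 1.1 Setting

Let $K\ge2$, $\beta\ge1$ and $0<q<p\le1-\varepsilon$. (In the notation of [1], $p=a/n$ and $q=b/n$.) Put
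$$L=\lceil n/(\beta K)\rceil,\qquad U=\lfloor\beta n/K\rfloor .$$
Let $\Sigma$ be the set of labelings $\sigma:[n]\to[K]$ whose $K$ blocks all have size in $[L,U]$. We assume $\Sigma\neq\emptyset$, that is, $KL\le n\le KU$. Call the sizes *flexible* if $KL<n<KU$. Otherwise they are *rigid*, and every block has exactly $n/K$ vertices.

We observe a graph $A$ with independent edges $A_{ij}\sim\mathrm{Ber}(\theta_{ij})$, $i<j$. The parameter space $\Theta$ consists of all $(\sigma,\theta)$ with $\sigma\in\Sigma$, $\theta_{ij}\ge p$ within blocks and $\theta_{ij}\le q$ between blocks. We write $P_\sigma$ for the homogeneous law, in which these inequalities are equalities.

Let $h$ be the Hamming distance, and let $d(\sigma,\tau)=\min_\phi h(\sigma,\phi\circ\tau)$, where $\phi$ ranges over permutations of $[K]$. The minimax risk is
$$R=\inf_{\hat\sigma}\sup_{\Theta}\ \mathbb E\,d(\sigma,\hat\sigma)/n .$$
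Our upper bounds use a deterministic estimator, and our lower bounds allow randomized ones. Finally, set
$$\rho=\sqrt{pq}+\sqrt{(1-p)(1-q)},\qquad I=-2\log\rho .$$
Since $\rho\ge\varepsilon$, we have $e^I\le\varepsilon^{-2}$. All implied constants depend only on $\varepsilon$ and on an upper bound for $\beta$.

### 1.2 The result

Theorem 1.1 of Zhang and Zhou [1] assumes $\beta<\sqrt{5/3}$ and $q>\varepsilon/n$. It asserts that if $nI/(K\log K)\to\infty$, then
$$R=\begin{cases}\exp\big(-(1+o(1))\,nI/2\big),&K=2,\\ \exp\big(-(1+o(1))\,nI/(\beta K)\big),&K\ge3.\end{cases}\tag{1}$$
It also asserts that $R$ is bounded away from zero if $nI/K=O(1)$.

We treat all $K$ together by defining
$$s=\tfrac12\max\{2L,\ n-(K-2)U\},\qquad x=sI .$$
Any two blocks of a labeling in $\Sigma$ together contain at least $2s$ vertices. Also
$$L\le s\le n/K\le\beta L.\tag{2}$$

**Theorem 1.**

**(a)** If the sizes are flexible, then $\log R=-x+O(\sqrt x+\log K)$.

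**(b)** If $n\ge2K$, then $R\ge\exp(-O(1+nI/K))$.

**(c)** If the sizes are rigid and $n\ge2K$, then $\log R=-\max\{x,\ 2x-\log n\}+O(\sqrt x+\log K)$.

**Comparison with (1).** Suppose $nI/(K\log K)\to\infty$. Then $n/K\to\infty$, and the error terms are $o(x)$ by (2). The sizes are flexible as soon as $\beta\ge1+2K/n$. Up to an additive error of at most $1$,
$$s=\begin{cases}n/2,&K=2,\\ \max\{n/(3\beta),\ (3-\beta)n/6\},&K=3,\\ n/(\beta K),&K\ge4.\end{cases}$$
The first two lines are immediate. For the third, $U\ge n/K$ and $2-\beta\le1/\beta$ give
$$n-(K-2)U\le 4n/K-2U\le 2n/(\beta K)+2 .$$
So Theorem 1 always gives the upper bound in (1). It gives equality except in two situations, where it shows that (1) is false.

- **Three unequal blocks.** For $K=3$ and fixed $1<\beta<2$, the exponent is $(3-\beta)nI/6$, which exceeds $nI/(3\beta)$. The lower bound in [1] uses two blocks of size about $n/(3\beta)$, but the third block would then be larger than $\beta n/3$. For example, at $\beta=6/5$ the exponent is $3nI/10$ rather than $5nI/18$. If the upper size constraint is dropped, our proof applies unchanged with $U=n$ and gives (1) for $K=3$ too. The uncorrected formula is repeated in [3, 8], and I have not seen the error noted.
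- **Rigid sizes.** Here (1) holds exactly when $nI/K\le(1+o(1))\log n$. The statement of the theorem in [3] avoids this case by assuming $\beta\ge1+CK/n$.

Part (b) gives the assertion for $nI/K=O(1)$. Indeed, if $K<n$, some block has at least two vertices, so $n/K\ge2/\beta$. For $\beta<\sqrt{5/3}$ this gives $L\ge2/\beta^2>1$, hence $n\ge2K$. The trivial case $K=n$ must be excluded, since there $R=0$.

Thus Theorem 1 proves the Zhang–Zhou statement wherever it is true, and corrects it elsewhere.

### 1.3 Earlier proofs and what is new

**Upper bounds.** The proof in [1] combines a Chernoff bound with a count of the vertex pairs on which two labelings disagree. The count (Lemmas 5.3 and A.1 there) is a case analysis that requires $\beta<\sqrt{5/3}$. The union bound is then summed in three regimes, according to the size of $nI/K$ relative to $\log n$, with different cutoffs for bounded and unbounded $K$.

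Gao, Ma, Zhang and Zhou [2] extend the bound to degree-corrected models. They keep the restriction on $\beta$ for $K\ge3$ and assume $\log K=o(\log n)$. Avrachenkov, Dreveton and Leskelä [5] organize the argument around the total number of disagreeing pairs (the Mirkin distance), as we do. They obtain non-asymptotic bounds for homogeneous models with uniformly random labels.

**Lower bounds.** The main obstacle is the minimum over label permutations in the loss. In [1] it is handled by a global-to-local lemma and an analysis of a local Bayes risk, followed by a Cramér–Chernoff estimate.

The now standard simplification is due to [2] and is explained in [3]. It freezes most labels and reduces the risk to a sum of one-vertex testing problems. The theorem in [2] assumes $p/q=O(1)$ and $p=o(1)$. Xu, Jog and Loh [4] instead work with permutation-equivariant estimators, using the fact that these err equally often on equivalent vertices.

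For fixed $K$ and comparable edge probabilities, longer arguments give bounds sharper than ours [6, 7].

**This paper.** We keep the estimator, the Chernoff bound and the symmetrization of [1], and the observation from [4]. The simplifications are these.

1. One exchange of two labels gives the pair count for every $K$ and $\beta$ (Lemma 2).
2. The inequality $\mathbb E d\le\log\mathbb E e^{d}$ lets the binomial theorem sum the union bound. No comparison with $\log n$ is needed.
3. The event $\{\hat\sigma(i)=\hat\sigma(j)\}$ does not depend on the names of the labels. Using it as a test reduces the lower bound to just two labelings, with no local loss and no frozen subproblem.
4. Jensen's inequality gives one testing bound for all signal strengths and all ratios $p/q$ (Lemma 3). The tilting in its proof is classical, and a similar variance estimate is used in [5].

Sections 2 and 3 prove (a) and (b). Section 4 is needed only for rigid sizes. No result from the references is used.

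## 2. The upper bound

Let $\hat\sigma$ maximize $P_\tau(A)$ over $\tau\in\Sigma$. Fix the true parameter $(\sigma,\theta)\in\Theta$.

For a labeling $\tau$, write $m=h(\sigma,\tau)$, and call $\tau$ *aligned* if $m=d(\sigma,\tau)$. Call a pair of vertices *disputed* if it lies within a block under exactly one of $\sigma,\tau$. Let $D$ be the number of disputed pairs.

**Lemma 2.** If $\tau\in\Sigma$ is aligned, then $D\ge m(2s-m)$ and $D\ge mL/3$.

*Proof.* Fix one of the $m$ vertices $i$ with $\sigma(i)\ne\tau(i)$. Let $B$ and $B'$ be its blocks under $\sigma$ and $\tau$. The pair $\{i,j\}$ is disputed exactly when $j\in B\triangle B'$. Put
$$F=\big\{j:\ \sigma(j)=\tau(j)\in\{\sigma(i),\tau(i)\}\big\}\subseteq B\triangle B' .$$
This set is the union of two blocks of $\sigma$ with at most $m$ vertices removed, so $|F|\ge2s-m$. Summing over $i$ gives the first bound. No pair is counted twice, because $\sigma$ and $\tau$ agree on $F$.

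Now exchange the labels $\sigma(i)$ and $\tau(i)$ in $\tau$. This creates agreement with $\sigma$ on $B\cap B'$ and destroys it only on $F$. Since $\tau$ is aligned, $|B\cap B'|\le|F|\le|B\triangle B'|$. Therefore
$$2L\le|B|+|B'|=|B\triangle B'|+2|B\cap B'|\le3|B\triangle B'| .$$
Summing over $i$ counts each disputed pair at most twice, so $2mL\le6D$. ∎

Next, by Markov's inequality and independence,
$$\mathbb P\big(P_\tau(A)\ge P_\sigma(A)\big)\le\mathbb E\sqrt{P_\tau(A)/P_\sigma(A)}\le\rho^D=e^{-ID/2}.\tag{3}$$
Indeed, a disputed pair within a block of $\sigma$ contributes the factor
$$\theta_{ij}\sqrt{q/p}+(1-\theta_{ij})\sqrt{(1-q)/(1-p)} .$$
This decreases in $\theta_{ij}$ and equals $\rho$ at $\theta_{ij}=p$. Likewise, a disputed pair between blocks contributes a factor that increases in $\theta_{ij}$ and equals $\rho$ at $\theta_{ij}=q$. All other pairs contribute $1$.

**Proof of the upper bound in (a).** We may assume $x\ge C\log K$ for a large constant $C$, since otherwise $R\le1$ suffices.

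Some relabeling of $\hat\sigma$ is aligned, and its likelihood is at least that of $\sigma$. So Jensen's inequality and (3) give
$$\exp\big(\mathbb E\,d(\sigma,\hat\sigma)\big)\le\mathbb E\,e^{d(\sigma,\hat\sigma)}\le\sum_{\tau\in\Sigma\text{ aligned}}e^{m-ID/2}.\tag{4}$$
Put $M=2s/\sqrt x$ and $y=x/(12\beta)$. By Lemma 2 and $L\ge s/\beta$,
$$ID/2\ge(x-\sqrt x)\,m\quad\text{if }m\le M,\qquad\quad ID/2\ge2ym\ge ym+yM\quad\text{if }m>M .$$
For every $z>0$ we have $\sum_{\tau\in[K]^n}z^{m}=(1+(K-1)z)^n\le e^{nKz}$. Hence the sum in (4) is at most
$$e^{\lambda}+\exp\big(nKe^{1-y}-yM\big),\qquad\text{where }\lambda=nKe^{1-x+\sqrt x}.$$
Since $n\le\beta Ks$, $I$ is bounded and $C$ is large,
$$nKe^{1-y}-yM\le s\Big(\beta K^2e^{1-y}-\frac{\sqrt x}{6\beta}\Big)\le-2sI=-2x .$$
Taking logarithms in (4), we obtain
$$nR\le\log\big(e^\lambda+e^{-2x}\big)\le\lambda+e^{-2x}.\tag{5}$$
Thus $R\le2Ke^{1-x+\sqrt x}$. Flexibility was not used. ∎

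## 3. The lower bounds

### 3.1 Testing two labelings

For an integer $t\ge1$, define two laws on $\{0,1\}^{2t}$ and their overlap:
$$P=\mathrm{Ber}(p)^{t}\otimes\mathrm{Ber}(q)^{t},\qquad Q=\mathrm{Ber}(q)^{t}\otimes\mathrm{Ber}(p)^{t},\qquad\omega_t=\sum\min(P,Q).$$

**Lemma 3.** $\omega_t\ge\exp\big(-tI-\sqrt{2tI}/\varepsilon\big)$.

*Proof.* Let $u=\sqrt{p(1-q)}$ and $v=\sqrt{q(1-p)}$, so that $(u-v)^2=1-\rho^2$. Call the coordinates $X_1,\dots,X_t,Y_1,\dots,Y_t$. Then $\min(P,Q)=\sqrt{PQ}\,e^{-|Z|}$, where
$$Z=\tfrac12\log(P/Q)=\log(u/v)\sum_{i=1}^t(X_i-Y_i).$$
Under the probability measure $\nu=e^{tI}\sqrt{PQ}$, the $2t$ coordinates are i.i.d. with variance $uv/\rho^2$. Since $\log z\le\sqrt z-1/\sqrt z$ for $z\ge1$,
$$\mathbb E_\nu Z^2=\frac{2t\,uv\log^2(u/v)}{\rho^2}\le\frac{2t(u-v)^2}{\rho^2}=2t(e^I-1)\le 2tIe^I\le\frac{2tI}{\varepsilon^2}.$$
By Jensen's inequality, $\omega_t=e^{-tI}\,\mathbb E_\nu e^{-|Z|}\ge\exp\big(-tI-\sqrt{\mathbb E_\nu Z^2}\big)$. ∎

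The two error probabilities of any test between $P$ and $Q$ sum to at least $\omega_t$. This has the following consequence.

> **(T)** Suppose that passing from $\sigma$ to $\tau$ separates at most $t$ pairs and joins at most $t$ pairs. Then the two error probabilities of any test between $P_\sigma$ and $P_\tau$ sum to at least $\omega_t$.

Indeed, a sample from $P$ or $Q$ can be turned into a sample from $P_\sigma$ or $P_\tau$ respectively. Use its coordinates for the disputed pairs, and draw the other pairs from their common law.

### 3.2 Symmetrization

Let $\hat\sigma_0$ be any estimator, and let $R_0$ be its maximal risk. For a permutation $g$ of the vertices, put $A^g_{ij}=A_{g(i)g(j)}$. If $A\sim P_\sigma$, then $A^g\sim P_{\sigma\circ g}$.

Draw an independent uniform permutation $\pi$ and set $\hat\sigma(A)=\hat\sigma_0(A^\pi)\circ\pi^{-1}$. This estimator has risk at most $R_0$ under every $P_\sigma$ with $\sigma\in\Sigma$. Since $g\pi$ is also uniform,
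$$\hat\sigma(A^g)\ \text{ has the same law as }\ \hat\sigma(A)\circ g\qquad\text{for all fixed }A,g.\tag{6}$$

Under $P_\sigma$, let $\phi$ be the lexicographically first minimizer of $h(\sigma,\phi\circ\hat\sigma)$. Call a vertex $i$ *wrong* if $\phi(\hat\sigma(i))\ne\sigma(i)$. Permuting the entries of $\hat\sigma$ within a block of $\sigma$ does not change $\phi$, and by (6) it does not change the law of $\hat\sigma$. So all vertices of a block $B$ are wrong with the same probability $e_B$, and
$$\sum_B|B|\,e_B\le nR_0.\tag{7}$$
In particular, $e_B\le\beta KR_0$.

If neither $i$ nor $j$ is wrong, then $\hat\sigma$ decides correctly whether they share a block. Hence, for every $\sigma\in\Sigma$ and all $i,j$,
$$P_\sigma\big(\hat\sigma\text{ errs on whether }i,j\text{ share a block}\big)\le2\beta KR_0.\tag{8}$$

### 3.3 Proof of the lower bound in (a)

Let $S=\max\{2L+1,\ n-(K-2)U\}$. Flexibility gives
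$$2L<S<2U,\qquad (K-2)L\le n-S\le(K-2)U .$$
So some $\sigma\in\Sigma$ has a block of size $\lceil S/2\rceil>L$ and another of size $t=\lfloor S/2\rfloor<U$. Note that $t\le s$.

Take two vertices $i,j$ in the first block, and move $i$ to the second. The resulting labeling $\tau$ lies in $\Sigma$. The move separates at most $t$ pairs and joins $t$ pairs.

Consider the test that chooses $\sigma$ if $\hat\sigma(i)=\hat\sigma(j)$, and $\tau$ otherwise. By (8), each of its two error probabilities is at most $2\beta KR_0$. By (T) and Lemma 3,
$$4\beta KR_0\ge\omega_t\ge\exp\big(-x-\sqrt{2x}/\varepsilon\big).\qquad∎$$

### 3.4 Proof of (b)

Let $t=\lfloor n/K\rfloor\ge2$, and take $\sigma\in\Sigma$ with all block sizes in $\{t,t+1\}$. Let $B,B'$ be the two blocks with the smallest error probabilities, $e_B\le e_{B'}$. At least $n/3$ vertices lie outside $B$, so (7) gives $e_{B'}\le3R_0$.

Take distinct $i,j\in B$ and $k\in B'$. Let $\tau$ be $\sigma$ with $i$ and $k$ swapped. The swap separates at most $2t$ pairs and joins at most $2t$ pairs.

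Use the same test. Under $P_\sigma$ it errs with probability at most $2e_B$. By (6), under $P_\tau$ it errs with probability $P_\sigma(\hat\sigma(k)=\hat\sigma(j))\le e_B+e_{B'}$. By (T) and Lemma 3,
$$12R_0\ge\omega_{2t}\ge\exp\Big(-\frac{2nI}K-\frac2\varepsilon\sqrt{\frac{nI}K}\Big).\qquad∎$$

## 4. Rigid sizes: proof of (c)

**Upper bound.** Again we may assume $x\ge C\log K$. When the sizes are rigid, no $\tau\in\Sigma$ has $m=1$. So the terms of (4) with $m\le M$ sum to at most $\sum_{m\ne1}\lambda^m/m!$, which is at most $1+\lambda^2$ when $\lambda\le1$. Together with (5), this gives
$$nR\le\min\{\lambda,\lambda^2\}+e^{-2x},$$
which is the upper bound in (c).

**Lower bound.** Let $\hat\sigma$ be the symmetrized estimator of Section 3.2. Put $t=n/K-1$ and $\omega=\omega_t$. Fix $\sigma\in\Sigma$, and take all expectations under $P_\sigma$.

For $i,k$ in different blocks, define $X_{ik}\in\{0,1\}^{2t}$ as follows. Its first half lists the edge indicators from $i$ to the rest of its own block. Its second half lists those from $i$ to the block of $k$, omitting $k$. Then $X_{ik}$ and $X_{ki}$ are independent, each with law $P$. Put
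$$w_{ik}=\min\{1,\ Q(X_{ik})/P(X_{ik})\},\qquad W_{ik}=w_{ik}w_{ki}.$$
Thus $\mathbb Ew_{ik}=\omega$ and $\mathbb EW_{ik}=\omega^2$.

Multiplying $P_\sigma(A)$ by $W_{ik}$ replaces its factor $P(X_{ik})P(X_{ki})$ by $f(X_{ik})f(X_{ki})$, where $f=\min(P,Q)$. The function $f$ is symmetric in the two halves of its argument. Therefore the measure $W_{ik}P_\sigma$ is invariant under swapping the vertices $i$ and $k$. For any $j\ne i$ in the block of $i$, (6) now gives
$$\omega^2=\mathbb E\big[W_{ik}\mathbf 1\{\hat\sigma(i)\ne\hat\sigma(j)\}\big]+\mathbb E\big[W_{ik}\mathbf 1\{\hat\sigma(k)=\hat\sigma(j)\}\big].\tag{9}$$

We next bound second moments. For distinct $k,k'$ in one block not containing $i$, we have $W_{ik}W_{ik'}\le w_{ik}w_{ki}w_{k'i}$. These three factors depend on disjoint sets of pairs, except that the last two share $A_{kk'}$. Setting $A_{kk'}=0$ in the last factor can only increase it. It then becomes independent of the other two, with mean at most $\omega/(1-p)$. Hence $\mathbb E\,W_{ik}W_{ik'}\le\omega^3/\varepsilon$.

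Since $W_{ik}\le1$, an average $\overline W$ of $W_{ik}$ over $t$ values of $k$ in one block satisfies
$$\mathbb E\overline W^2\le\omega^2/t+\omega^3/\varepsilon .$$
The same holds for an average over $t$ values of $i$ in one block.

By (6), the first term of (9) is unchanged as $k$ varies in its block. The second is unchanged as $i\ne j$ varies in its block. So in each term we may replace $W_{ik}$ by such an average. Cauchy–Schwarz and (8) then give
$$\omega^2\le2\sqrt{2\beta KR_0\,\big(\omega^2/t+\omega^3/\varepsilon\big)},\qquad\text{so}\qquad R_0\ge\frac{\min\{t\omega^2,\ \varepsilon\omega\}}{16\beta K}.$$
Since $n/(2K)\le t\le s$, Lemma 3 gives the lower bound in (c). ∎

## References

[1] A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. *Ann. Statist.* 44 (2016), 2252–2280. Statements and numbering here follow the preprint arXiv:1507.05313.

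[2] C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou. Community detection in degree-corrected block models. arXiv:1607.06993.

[3] C. Gao and Z. Ma. Minimax rates in network analysis: graphon estimation, community detection and hypothesis testing. arXiv:1811.06055.

[4] M. Xu, V. Jog and P.-L. Loh. Optimal rates for community estimation in the weighted stochastic block model. arXiv:1706.01175.

[5] K. Avrachenkov, M. Dreveton and L. Leskelä. Community recovery in non-binary and temporal stochastic block models. arXiv:2008.04790.

[6] Z. Zhou and P. Li. Non-asymptotic Chernoff lower bound and its application to community detection in stochastic block model. arXiv:1812.11269.

[7] Z. Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531.

[8] O. Klopp and I. Zadik. Node-private community detection in stochastic block models. arXiv:2604.09078.
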